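\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse dimensionality reduction at the Gaussian dimension]{Sparse dimensionality reduction in Euclidean space at the Gaussian dimension}
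\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi\in\R^{m\times n}$ be a sparse Johnson--Lindenstrauss transform of column sparsity $s$, and let $T$ be a set of unit vectors with Gaussian width $w(T)\le\sqrt m$. We prove
$$
\E\sup_{x,x'\in T}|\ip{\Phi x,\Phi x'}-\ip{x,x'}|\lesssim \frac{w(T)}{\sqrt m}+\chi(T)+\frac{(\log m)^6\log n}{s}
$$
for a complexity parameter $\chi(T)$. When the column supports are uniformly random, $\chi(T)$ is also a lower bound, up to a universal constant and the other two terms. This strengthens the main theorem of Bourgain, Dirksen and Nelson. The logarithmic factors multiplying the width and the complexity parameter disappear, and the sparsity becomes linear in $1/\eps$. As an application we obtain a random map that satisfies Gordon's bound, up to a constant, on every set and can be applied in time $O(n\log n+m\log^{15}n)$.
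\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many algorithms for high-dimensional data begin by multiplying their input by a random matrix $\Phi\in\R^{m\times n}$ with $m\ll n$. Their analysis needs
\begin{equation}\label{eq:goal}
\E\sup_{x\in T}\big|\|\Phi x\|_2^2-1\big|<\eps
\end{equation}
for some $T\subset S^{n-1}$. This set is finite in nearest neighbor search, the sphere of a subspace in regression, and a set of sparse vectors in compressed sensing. Gordon's extension \cite{Gor88} of the Johnson--Lindenstrauss lemma \cite{JL84} gives \eqref{eq:goal} for a Gaussian matrix when
$$m\gtrsim w(T)^2/\eps^2,\qquad w(T)=\E\sup_{x\in T}|\ip{g,x}|.$$
Here $g$ is a standard Gaussian vector, and $\gtrsim$ in a hypothesis hides a sufficiently large universal constant.

A Gaussian matrix is expensive to apply. The sparse Johnson--Lindenstrauss transform (SJLT) of Kane and Nelson \cite{KN14} has only $s$ non-zero entries in each column, and it is well understood on two kinds of sets. For finite $T$ one may take $m\simeq\eps^{-2}\log|T|$ and $s\simeq\eps^{-1}\log|T|$ \cite{KN14}. For a $d$-dimensional subspace, Nelson and Nguyen \cite{NN13} conjectured that $m\simeq\eps^{-2}d$ and $s\simeq\eps^{-1}\log d$ suffice. Chenakkod, Derezi\'nski and Dong \cite{CDD25} reached this $m$ with a polylogarithmic loss in $s$, and a recent preprint of Heidary \cite{Hei26} proves the conjecture. In both cases $m$ is the Gaussian dimension and $s$ is linear in $1/\eps$.

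For arbitrary sets, the closest earlier result is the main theorem of Bourgain, Dirksen and Nelson.

\begin{theorem}[\cite{BDN15}]\label{thm:BDN}
For $T\subset S^{n-1}$ let
$$\kappa(T)=\max_{1\le q\le\frac ms\log s}\frac1{\sqrt{qs}}\Big\|\E_g\sup_{x\in T}\Big|\sum_j\eta_jg_jx_j\Big|\Big\|_{L^q_\eta},$$
with $\eta_j$ independent Bernoulli variables of mean $qs/(m\log s)$. An SJLT satisfies \eqref{eq:goal} if
$$m\gtrsim(\log m)^3(\log n)^5\frac{w(T)^2}{\eps^2},\quad s\gtrsim\frac{(\log m)^6(\log n)^4}{\eps^2},\quad \eps\gtrsim(\log m)^2(\log n)^{5/2}\kappa(T).$$
\end{theorem}

Its authors pose the removal of the logarithmic losses, and of the quadratic dependence of $s$ on $1/\eps$, as open problems. Plan and Vershynin \cite{PV25} later bounded the distortion by $Cw(T)/\sqrt{s\log(2m/s)}$. Their bound does not involve $n$, but at $m\simeq w(T)^2/\eps^2$ it requires $s\simeq m$. We know of no stronger result for general sets, which leaves the following question.

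\begin{question}\label{que:main}
\textup{Suppose $m$ satisfies only Gordon's condition. On which sets $T$ does the SJLT have distortion $O(\eps)$? Can $s$ always be taken linear in $1/\eps$?}
\end{question}

\paragraph{\textbf{Our Main Contribution:}} We answer both parts for all $s\gtrsim\cL/\eps$, where
$$\cL=(\log m)^6\log n.$$
We measure distortion on inner products, by
$$\cE_\Phi(T)=\E\sup_{x,x'\in T}|\ip{\Phi x,\Phi x'}-\ip{x,x'}|,$$
which is at least the left side of \eqref{eq:goal}. An SJLT is called \emph{uniform} if the support of each column is a uniformly random $s$-subset of the rows.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $T\subset S^{n-1}$ and $0<\eps<1$. Let $\Psi,\Psi'$ be independent $m\times n$ matrices with i.i.d.\ entries, equal to $\pm s^{-1/2}$ with probability $s/(2m)$ each and to $0$ otherwise. Define
$$\la(T)=\sup_{y\in S^{m-1}}\E\sup_{x\in T}|\ip{\Psi x,y}|,\qquad \nu(T)=\sup_{x'\in T}\E\sup_{x\in T}|\ip{\Psi x,\Psi'x'}|,$$
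and $\chi(T)=\la(T)^2+\nu(T)$. Assume
\begin{equation}\label{eq:ms}
m\gtrsim\frac{w(T)^2}{\eps^2},\qquad s\gtrsim\frac{(\log m)^6\log n}{\eps}.
\end{equation}
\begin{enumerate}
\item[(i)] Every SJLT satisfies $\cE_\Phi(T)\lesssim\chi(T)+\eps$.
\item[(ii)] The uniform SJLT satisfies $\chi(T)\lesssim\cE_\Phi(T)+\eps$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:ms}, then, the uniform SJLT has distortion $O(\eps)$ if and only if $\chi(T)=O(\eps)$. Like $\kappa$, the parameters $\la$ and $\nu$ are widths of $T$ with respect to random vectors with independent coordinates (given $\Psi'$, in the case of $\nu$). We show that $\nu\le\la\lesssim\kappa\log m$. Hence all three conditions of Theorem~\ref{thm:BDN} can be weakened at once (Corollary~\ref{cor:kappa}). Part (i) is deduced from a bound that holds for every $s\ge1$ and has no explicit dependence on $n$ (Theorem~\ref{thm:general}).

\subsection{Applications}
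Figure~\ref{fig} compares some of the resulting parameters with earlier ones.

\medskip
\paragraph{\textbf{Linear dependence on $1/\eps$:}} Suppose that the uniform SJLT with $m_0\ge w(T)^2$ rows and sparsity $s_0$ has constant distortion on $T$. Then about $m_0/\eps^2$ rows and sparsity $s_0/\eps$ give distortion $O(\eps)$, provided $s_0\gtrsim\cL$. This holds for every $T$ (Corollary~\ref{cor:scale}).

\medskip
\paragraph{\textbf{Sets of given width:}} With no information on $T$ beyond its width, $m\gtrsim w(T)^2/\eps^2$ and $s\gtrsim(w(T)^2+\cL)/\eps$ suffice. Up to the term $\cL$, this is the theorem of \cite{KN14} with $w(T)^2$ in place of $\log|T|$. Some dependence on $n$ is unavoidable here (Remark~\ref{rem:n}).

\medskip
\paragraph{\textbf{Unions of subspaces and sparse vectors:}} For unions of incoherent subspaces, and for vectors that are sparse in an incoherent basis, we obtain the Gaussian dimension with a sparsity linear in $1/\eps$.

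\medskip
\paragraph{\textbf{Fast transforms:}} To our knowledge, maps with $m=O(\eps^{-2}\log|T|)$ and running time $O(n\log n)$ were known only for $\log|T|$ up to about $\eps\sqrt n$ \cite{AC09,AL09,JPSSS22}. The same barrier applies to restricted isometries with the optimal number of rows \cite{AR14,JPSSS22}. Beyond it, and for general sets, fast constructions lose logarithmic factors in $m$ \cite{KW11,NPW14,ORS18,SX26}. We compose a random signed permutation, a Hadamard transform and an SJLT, and obtain $m=O(w(T)^2/\eps^2)$ for every $T$ in time $O(n\log n+m\log^{15}n)$ (Theorem~\ref{thm:fast}). For $m\le n/\log^{15}n$ one may take $s=1$. The idea of following a Fourier-type transform by a sparse matrix is from \cite{AC09,NPW14,BDN15}.

\begin{figure}[ht]
\centering
{\scriptsize\renewcommand{\arraystretch}{1.4}\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{set $T$}&$D$&\textbf{our $s$}&\textbf{previous $m$}&\textbf{previous $s$}&\textbf{ref}\\\hline
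arbitrary&$w(T)^2$&$(D+\cL)/\eps$&$D/\eps^2$&$D/\eps^2$&\cite{PV25}\\\hline
$N$ subspaces of dim.\ $d$,&$d+\log N$&$((\alpha\log N)^2+\cL)/\eps$&$PD/\eps^2$&$P\lceil\alpha\log N\rceil^2/\eps^2$&\cite{BDN15}\\
incoherence $\alpha$&&&&&\\\hline
$k$-sparse, Hadamard basis&$k\log(en/k)$&$\cL/\eps$&$Pk/\eps^2$&$P/\eps^2$&\cite{BDN15}\\\hline
\end{tabular}}
\caption{Sufficient parameters for the SJLT, up to constants. In each row our condition on $m$ is $m\gtrsim D/\eps^2$, together with the trivial $m\ge s$. The letter $P$ denotes a polylogarithmic factor.}\label{fig}
\end{figure}

Section~\ref{sec:prelim} sets up notation and Section~\ref{sec:overview} explains the method. Section~\ref{sec:bilinear} contains the main estimate, a Chevet-type inequality for sparse matrices. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and derive the applications in Section~\ref{sec:app}. Section~\ref{sec:disc} describes what remains open. The results we quote, and four auxiliary lemmas, are in Appendix~\ref{sec:tools}.

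\section{Preliminaries}\label{sec:prelim}

We assume $m,n\ge3$ and put $p=s/m$. The constants $C,c$, and those implicit in $\lesssim$ and $\simeq$, are universal. We write $P_I$ for a coordinate projection and $P_V$ for the orthogonal projection onto a subspace $V$. For a bounded non-empty subset $T$ of a Euclidean space let
$$\|z\|_T=\sup_{x\in T}|\ip{z,x}|,\qquad w(T)=\E\|g\|_T,\qquad r(T)=\sup_{x\in T}\|x\|_2\lesssim w(T).$$
Matrices carry the Frobenius inner product. Let $\cN(T,\tau)$ be the least number of $\ell_\infty$-balls of radius $\tau$, with arbitrary centers, that cover $T$. Set
$$h(T)=\sup_{x\in T}\|x\|_\infty+\sup_{\tau>0}\tau\sqrt{\log\cN(T,\tau)}.$$
This functional is homogeneous and monotone under inclusion. The dual Sudakov inequality gives $h(B_2^n)\lesssim\sqrt{\log n}$ for the Euclidean ball $B_2^n$.

We use the definition of an SJLT from \cite{BDN15}. Thus $\Phi_{ij}=s^{-1/2}\sigma_{ij}\one_{i\in S_j}$, where the $S_j\subset[m]$ are independent random sets of size $s$ with $\bP(I\subset S_j)\le p^{|I|}$ for all $I$, and the $\sigma_{ij}$ are independent signs, independent of the $S_j$.

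A random matrix has \emph{density} $p$ if its entries are $\delta_{ij}\sigma_{ij}$, where the $\delta_{ij}$ are Bernoulli of mean $p$, the $\sigma_{ij}$ are signs, and all are independent. Throughout, $A$ is such an $m\times n$ matrix and $\Psi=A/\sqrt s$, and $A',\Psi'$ are independent copies. Define
$$\La(y)=\E\|\Psi^*y\|_T\qquad(y\in\R^m).$$
This seminorm is permutation invariant, and by the contraction principle it is non-decreasing in each $|y_i|$. We have
$$\la=\sup_{\|y\|_2\le1}\La(y),\qquad\nu=\sup_{x\in T}\E\La(\Psi x),\qquad\text{and we put}\quad\tilde w=\E\La(g)=\E\,w(\Psi T).$$

For $q\ge2$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\|\ip{Ax,y}\|_{L^q}\lesssim\sqrt{qp}\,\|x\|_2\|y\|_2+q\|x\|_\infty\|y\|_\infty.
\end{equation}
For $x\in B_2^n$, a variance computation and Hoeffding's inequality give
\begin{equation}\label{eq:image}
\E\|\Psi x\|_2\le1,\qquad\E\|\Psi x\|_\infty\lesssim\sqrt{(\log m)/s}.
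\end{equation}
In particular $\nu\le\la$ for $T\subset S^{n-1}$. Keeping each entry of $A$ independently with probability $\varrho$ produces a matrix $\tilde A$ of density $\varrho p$ with $\E[\tilde A|A]=\varrho A$ and $\E[A|\tilde A]=\tilde A$. So for every seminorm $N$,
\begin{equation}\label{eq:thin}
\varrho\,\E N(A)\le\E N(\tilde A)\le\E N(A).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $T\subset\R^n$ be bounded. For every $0<p\le1$ and any number of rows,
$$\E\|A^*y\|_T\lesssim w(T)\min\big\{\|y\|_2,\ \sqrt p\,\|y\|_2+\sqrt{\log n}\,\|y\|_\infty\big\}.$$
Moreover $\tilde w\lesssim w(T)\big(1+\sqrt{(\log n)/s}\big)$.
\end{lemma}
\begin{proof}
Replace the signs by Gaussian variables and condition on $(\delta_{ij})$. The coordinates of $A^*y$ become independent Gaussians, so by contraction
$$\E\|A^*y\|_T\lesssim w(T)\Big(\E\max_j\sum_i\delta_{ij}y_i^2\Big)^{1/2}.$$
The expectation on the right is at most $\|y\|_2^2$. By Chernoff's bound it is also at most $C(p\|y\|_2^2+\|y\|_\infty^2\log n)$. For $y=g$ we have $\E\exp(\frac14\sum_i\delta_{ij}g_i^2)\le e^s$, so the expected maximum is at most $4(s+\log n)$.
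\end{proof}

\section{Overview of proof of main theorem}\label{sec:overview}

The columns of $\Phi$ are unit vectors, so $\Phi^*\Phi-I$ has zero diagonal and can be decoupled, as in \cite{CJN18,PV25}. After a comparison with independent entries, the task is to bound $\sup_{x\in T,y\in U}|\ip{\Psi x,y}|$ for $U=\Psi'T$.

For a Gaussian matrix, Chevet's inequality \cite{Che78} bounds such a supremum by the two expected suprema in which one of $x,y$ is frozen. Chaining proofs extend it to exponential and Weibull entries \cite{ALLPT12,LS23}. We prove a version for sparse matrices in which all logarithms sit in one additive error, proportional to $h(T)h(U)$.

The proof chains over $x$ and $y$ together. At step $t$ there are $\exp(C2^t)$ possible approximations, and they are accurate to order $2^{-t/2}$ in $\ell_\infty$. Coordinates below that size are handled by Bernstein's inequality. This is akin to the treatment of light couples by Kahn and Szemer\'edi \cite{FKS89}, which Tikhomirov \cite{Tik26} has adapted to subspaces. The large coordinates of $y$ fall into about $\log m$ levels, and a separate estimate for each level would lose a logarithm in the main term. Instead we use that different levels meet different rows of the matrix. We replace these groups of rows by independent copies one at a time, in the manner of Lindeberg. Each replacement costs only a deviation from a mean, and the mean is paid once for all levels together.

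It remains to estimate $h(\Psi'T)$. Through the fat-shattering dimension we bound it by $\la+s^{-1/2}$, up to logarithms. The error term is then $(\la+s^{-1/2})s^{-1/2}$ times logarithms, and Young's inequality moves all of them onto $1/s$. This replaces the entropy duality and Maurey arguments of \cite{BDN15}.

\section{The bilinear case}\label{sec:bilinear}

\begin{theorem}\label{thm:chevet}
Let $T\subset B_2^n$, let $U\subset\R^m$ be bounded, and let $a\ge h(T)+1/m$. Then
\begin{multline*}
\E\sup_{x\in T,\,y\in U}|\ip{Ax,y}|\lesssim\sup_{y\in U}\E\|A^*y\|_T+\sup_{x\in T}\E\|Ax\|_U\\
+\sqrt p\,\big(w(T)r(U)+w(U)\big)+a\,h(U)(\log m)^2.
\end{multline*}
\end{theorem}

\begin{proof}
The right side is monotone in $T$ and $U$, so we may assume that $T$ is finite. We may also assume $|U|\le5^m$. Indeed, give $\mathrm{span}(U)$ the norm whose unit ball is the closed convex hull of $\pm U$. A maximal $\frac12$-separated subset $U_0$ of $U$ has at most $5^m$ points, and $\|\cdot\|_U\le2\|\cdot\|_{U_0}$. Since $A$ and $-A$ have the same law, it suffices to bound $\E\sup\ip{Ax,y}_+$.

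\smallskip
\emph{Step 1: approximations.} Put $b=h(U)$ and
$$J=\lceil\log_2m\rceil+7,\quad t_0=\lceil2\log_2J\rceil<J,\quad\alpha_t=4a2^{-t/2},\quad\tau_t=4b2^{-t/2}.$$
By the definition of $h$, the set $T$ splits into at most $2^{2^t}$ pieces of $\ell_\infty$-diameter at most $\alpha_t$. The same holds for $U$ with $\tau_t$. Take common refinements of these partitions up to index $t$ and of those in (A2). We obtain increasing partitions $(\cA_t)_{t\le J}$ of $T$ and $(\cB_t)_{t\le J}$ of $U$, with at most $\exp(C2^t)$ cells, whose cells have $\ell_\infty$-diameters at most $\alpha_t$ and $\tau_t$ respectively. The Euclidean diameters $D_t(x)$ and $D'_t(y)$ of the cells containing $x$ and $y$ satisfy
\begin{equation}\label{eq:diam}
\sum_t2^{t/2}D_t(x)\lesssim w(T),\qquad\sum_t2^{t/2}D'_t(y)\lesssim w(U).
\end{equation}
As $\log|U|\le2^J$, we can let $\cB_J$ consist of singletons.

Choose a point in every cell. Let $x_t,y_t$ be the points chosen in the cells of $x,y$ at step $t$. Put $x_{J+1}=x$, $y_{J+1}=y_J=y$, $\Delta_tx=x_{t+1}-x_t$ and $\Delta_ty=y_{t+1}-y_t$. Then
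\begin{equation}\label{eq:tele}
\ip{Ax,y}=\ip{Ax_0,y_0}+\sum_{t=0}^J\big(\ip{A\Delta_tx,y_t}+\ip{Ax_t,\Delta_ty}+\ip{A\Delta_tx,\Delta_ty}\big).
\end{equation}

In this proof coordinates are written $y(i)$. Let $I_t(y)$ be the set of $i$ for which $t$ is the first index in $[t_0,J]$ with $|y_t(i)|>2\tau_t$. It is empty for $t<t_0$. These sets are disjoint, and
\begin{equation}\label{eq:born}
|y(i)|>\tau_t\quad\text{for }i\in I_t(y).
\end{equation}
Let $y_t^\sharp$ be the restriction of $y_t$ to $\bigcup_{u\le t}I_u(y)$, and let $y_t^\flat=y_t-y_t^\sharp$. Both are determined by the cell of $y$ in $\cB_t$. We have $\|y_t^\flat\|_\infty\le b$ for all $t$, and $\|y_t^\flat\|_\infty\le2\tau_t$ for $t\ge t_0$. Define $I_t(x),x_t^\sharp,x_t^\flat$ in the same way, using $\alpha_t$.

\smallskip
\emph{Step 2: small coordinates.} For $t<J$ there are at most $\exp(C2^t)$ distinct random variables of the form
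$$\ip{A\Delta_tx,y_t^\flat}+\ip{Ax_t^\flat,\Delta_ty}+\ip{A\Delta_tx,\Delta_ty}.$$
By \eqref{eq:bern}, for $q=2^{t+2}$ the $L^q$ norm of this variable is at most a constant times
$$2^{t/2}\sqrt p\,\big(D_t(x)r(U)+D_t'(y)\big)+ab\big(1+2^{t/2}\one_{t<t_0}\big).$$
Use Lemma~\ref{lem:union}, \eqref{eq:diam} and $2^{t_0/2}\lesssim J$. These terms, together with $\ip{Ax_0,y_0}$, contribute at most a constant times $\sqrt p\,(w(T)r(U)+w(U))+Jab$.

Since $\Delta_Jy=0$, summation by parts writes what is left of \eqref{eq:tele} as
\begin{equation}\label{eq:left}
\ip{A(x-x_J),y_J^\flat}+\sum_{t=t_0}^J\ip{A(x-x_t),y_t^\sharp-y_{t-1}^\sharp}+\sum_{t=t_0}^J\ip{A(x_t^\sharp-x_{t-1}^\sharp),y-y_t}.
\end{equation}

\smallskip
\emph{Step 3: replacing rows.} For $t_0\le t\le J$, partition $T\times U$ according to the cell of $x$ in $\cA_t$, the cell of $y$ in $\cB_t$, and the cardinalities $|I_u(x)|,|I_u(y)|$ for \emph{all} $u\le J$. Call this partition $\cP_t$. We have $|I_u(y)|\le m$ and, by the analog of \eqref{eq:born}, $|I_u(x)|\le\alpha_u^{-2}\le m^22^J$. Hence $\log|\cP_t|\lesssim2^t+J^2\lesssim2^t$.

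\begin{claim}\label{clm}
Let $t_0\le t_1\le t_2\le J$ and $k=t_2-t_1+1$. For $t_1\le t\le t_2$ let $v_t,\bar v_t\in\R^m$ be functions of $(x,y)$, with $v_t$ constant on the cells of $\cP_t$ and $\bar v_t$ constant on the cells of $\cP_{t_1}$. Suppose that there are numbers $\rho,K,E$ such that for every $(x,y)$:
\begin{itemize}
\item the $v_t$ have pairwise disjoint supports, and so do the $\bar v_t$;
\item $|v_t|$ is bounded coordinatewise by a permutation of $|\bar v_t|$;
\item $\|v_t\|_2\le\rho$, $\ \|v_t\|_\infty\le K\tau_t$ and $\ \E\|A^*\sum_t\bar v_t\|_T\le E$.
\end{itemize}
Then
$$\E\sup_{x,y}\Big(\sum_{t=t_1}^{t_2}\ip{A(x-x_t),v_t}\Big)_+\lesssim E+\sqrt p\,\rho\,w(T)+k\sqrt{KabE}+kKab.$$
\end{claim}

\begin{proof}
Fix $(x,y)$ and let $T_t$ be the cell of $x$ in $\cA_t$. For $t_1-1\le t\le t_2$ define
$$F_t=\E_{A'}\max_{z\in T_t}\Big[\sum_{u=t_1}^t\ip{A(z-x_u),v_u}+\sum_{u=t+1}^{t_2}\ip{A'z,\bar v_u}\Big].$$
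Then $F_{t_1-1}\le E$, and $F_{t_2}$ is at least the sum to be bounded.

For $t\ge t_1$ let $\E_t$ denote integration over the rows of $A$ in the support of $v_t$. These rows do not occur in the terms with $u<t$. The term $\ip{Ax_t,v_t}$ does not depend on $z$ and has mean zero, so it drops out of $\E_tF_t$. The rows are i.i.d., so by contraction $\E_tF_t$ does not decrease when $A^*v_t$ is replaced by an independent vector with the law of $A^*\bar v_t$. The vector $A'^*\bar v_t$ is such a vector, because the $\bar v_u$ have disjoint supports. Since also $T_t\subset T_{t-1}$, we get $\E_tF_t\le F_{t-1}$. Therefore
$$\sum_{t=t_1}^{t_2}\ip{A(x-x_t),v_t}\le E+\sum_{t=t_1}^{t_2}(F_t-\E_tF_t).$$

Condition on the rows outside the support of $v_t$. Then $F_t$ satisfies the hypothesis of Lemma~\ref{lem:conc} with $\cM=\{v_t(z-x_t)^*:z\in T_t\}$. For this set $r(\cM)\le\rho D_t(x)$, all entries are at most $16Kab2^{-t}$, and $\E\|A\|_{\cM}\le2\E\|A^*v_t\|_T\le2E$. So for $q=2^{t+2}$,
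$$\|(F_t-\E_tF_t)_+\|_{L^q}\lesssim2^{t/2}\sqrt p\,\rho D_t(x)+\sqrt{KabE}+Kab.$$
The variable $F_t-\E_tF_t$ depends on $(x,y)$ only through its cell in $\cP_t$. Lemma~\ref{lem:union} and \eqref{eq:diam} now give the claim.
\end{proof}

\emph{Step 4: large coordinates.} Let $E_0=\sup_{y\in U}\E\|A^*y\|_T$. The vectors $y_J^\flat$ and $y_{t_0}^\sharp$ are restrictions of points of $U$ to subsets of the coordinates. Apply the claim to each of them separately, with $k=1$, $\bar v_t=v_t$, $E=E_0$, $\rho=r(U)$ and $K\lesssim J$. This bounds the first term of \eqref{eq:left} and the term $t=t_0$ of the first sum.

For $t>t_0$ let $z_t=y_t^\sharp-y_{t-1}^\sharp$. We have $\|y_t-y_{t-1}\|_\infty\le\tau_{t-1}$, and $|y_{t-1}(i)|\le2\tau_{t-1}$ on $I_t(y)$. Hence $\|z_t\|_\infty\le3\tau_{t-1}\le5\tau_t$. Write $z_t=\sum_{\ell=0}^Jv_t^\ell$, where $v_t^\ell$ is the restriction of $z_t$ to $I_{t-\ell}(y)$. For fixed $\ell$ these vectors have disjoint supports.

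Let $\bar I_u$, $u\le J$, be consecutive intervals in $[m]$ with $|\bar I_u|=|I_u(y)|$, and let $\bar v_t^\ell=5\tau_t\one_{\bar I_{t-\ell}}$. These vectors are constant on the cells of $\cP_{t_0}$. By \eqref{eq:born} and $\tau_t=2^{-\ell/2}\tau_{t-\ell}$, a permutation of $\sum_t\bar v_t^\ell$ is bounded coordinatewise by $5\cdot2^{-\ell/2}|y|$. So the claim applies on $t_0<t\le J$ with
$$K=5,\qquad E=5\cdot2^{-\ell/2}E_0,\qquad\rho=5\cdot2^{-\ell/2}r(U).$$
Summing over $\ell$, we find that the first two parts of \eqref{eq:left} contribute at most a constant times
$$E_0+\sqrt p\,r(U)w(T)+J\sqrt{abE_0}+J^2ab\lesssim E_0+\sqrt p\,r(U)w(T)+J^2ab.$$

The last sum in \eqref{eq:left} is the first sum with $(A,x,\alpha_t)$ and $(A^*,y,\tau_t)$ interchanged. The same argument, applied to columns, bounds its contribution by a constant times $\sup_{x\in T}\E\|Ax\|_U+\sqrt p\,w(U)+J^2ab$.
\end{proof}

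\section{Proof of the main theorem}\label{sec:proof}

\subsection{The upper bound}
Write $w=w(T)$ and $h=h(T)$.

\begin{theorem}\label{thm:general}
For every $T\subset S^{n-1}$ and every SJLT with $1\le s\le m$,
$$\cE_\Phi(T)\lesssim\la^2+\nu+\frac{w+\tilde w}{\sqrt m}+\frac{w^2}m+\frac{(h+h^2)(\log m)^6}s.$$
\end{theorem}

We have $h+h^2\lesssim\log n$. Lemma~\ref{lem:flat} gives $\tilde w/\sqrt m\lesssim w/\sqrt m+w^2/m+(\log n)/s$. Hence the theorem implies
\begin{equation}\label{eq:upper}
\cE_\Phi(T)\lesssim\chi(T)+\frac w{\sqrt m}+\frac{w^2}m+\frac{\cL}s,
\end{equation}
and in particular Theorem~\ref{thm:main}(i).

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: decoupling.} If $K$ is a uniformly random subset of $[n]$, then $\Phi^*\Phi-I=4\E_KP_K\Phi^*\Phi P_{K^c}$. Let $\Phi'$ be an independent copy of $\Phi$. For fixed $K$, the matrix $P_K\Phi^*\Phi P_{K^c}$ has the law of $P_K\Phi^*\Phi'P_{K^c}$, which is the conditional expectation of $\Phi^*\Phi'$ given $\Phi P_K$ and $\Phi'P_{K^c}$. Jensen's inequality, followed by Lemma~\ref{lem:compare} for $\Phi$ and then for $\Phi'$, gives
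\begin{equation}\label{eq:dec}
\cE_\Phi(T)\le4\E\sup_{x,x'\in T}|\ip{\Phi x,\Phi'x'}|\lesssim\E\sup_{x\in T}\|\Psi x\|_{\Psi'T}.
\end{equation}
Put $a=h+1/m$ and $\theta=a(\log m)^3/\sqrt s$. After division by $\sqrt s$, Theorem~\ref{thm:chevet} reads
\begin{equation}\label{eq:chev}
\E\sup_{x\in T}\|\Psi x\|_U\lesssim\sup_{y\in U}\La(y)+\sup_{x\in T}\E\|\Psi x\|_U+\frac{w\,r(U)+w(U)}{\sqrt m}+\frac{\theta\,h(U)}{\log m}.
\end{equation}
We will apply this to $U=\Psi'T$, conditionally on $\Psi'$. We know that $\E\,w(\Psi'T)=\tilde w$. The next three steps bound the expectations of the other terms.

\smallskip
\emph{Step 2: the radius and the first term.} Taking $U=B_2^m$ in \eqref{eq:chev} gives
\begin{equation}\label{eq:radius}
\E\,r(\Psi T)\lesssim1+\la+w/\sqrt m+\theta.
\end{equation}
Next let $U_\La=\{y:|\ip{y,z}|\le\La(z)\text{ for all }z\}$. Then $\|\cdot\|_{U_\La}=\La$ and $w(U_\La)=\tilde w$. Also $U_\La\subset\la B_2^m$, so $\La\le\la^2$ on $U_\La$ and $h(U_\La)\lesssim\la\sqrt{\log m}$. Taking $U=U_\La$ in \eqref{eq:chev} gives
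\begin{equation}\label{eq:first}
\E\sup_{y\in\Psi T}\La(y)\lesssim\la^2+\nu+\frac{w\la+\tilde w}{\sqrt m}+\theta\la.
\end{equation}

\smallskip
\emph{Step 3: the entropy of the image.} For $I\subset[m]$ of size $k$, let $\zeta_I$ be a vector of independent signs supported on $I$, and let $F_I(B)=\E_\zeta\|B^*\zeta_I\|_T$. This is a seminorm with $F_I(B)\le\|B\|_F$, and $\E F_I(A)\le\la\sqrt{sk}$. By Lemma~\ref{lem:conc}(a),
$$\|F_I(A)\|_{L^q}\lesssim\la\sqrt{sk}+\sqrt{k\log m}\qquad\text{for }q\simeq k\log m.$$
There are at most $m^k$ sets of size $k$. Group the sets by the dyadic size of $k\log m$ and apply Lemma~\ref{lem:union}. In the notation of Lemma~\ref{lem:entropy}, we get $\E\max_k\Gamma_k(\Psi T)\lesssim\la+\sqrt{(\log m)/s}$. That lemma, with every $U_k$ equal to $\Psi T$, gives
\begin{equation}\label{eq:ent}
\E\,h(\Psi T)\lesssim\big(\la+\sqrt{(\log m)/s}\big)\log m.
\end{equation}

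\smallskip
\emph{Step 4: the second term.} For a matrix $B$ let $G_x(B)=s^{-1/2}\E_\Psi\|B^*\Psi x\|_T$, so that $G_x(A')=\E_\Psi\|\Psi x\|_{\Psi'T}$. As a function of $x$ this is a permutation invariant seminorm, non-decreasing in each $|x_j|$.

Given $x\in T$, form $\hat x$ as follows. Set the coordinates of modulus at most $1/m$ to zero, round the moduli of the others down to a power of $2$, and sort. There are at most $m^2$ non-zero coordinates and $O(\log m)$ possible values, so $\hat x$ ranges over at most $\exp(C\log^2m)$ vectors. Applying Lemma~\ref{lem:flat}, transposed, to the deleted coordinates gives
$$G_x(A')\le2G_{\hat x}(A')+Cw(\Psi'T)/\sqrt m.$$
Also $\E G_{\hat x}(A')\le\E G_x(A')\le\nu$.

As a function of $B$, $G_{\hat x}$ is a seminorm, so it equals $\|\cdot\|_\cM$ for its dual ball $\cM$. The covariance of $\Psi\hat x$ is at most $I/m$. Therefore
$$G_{\hat x}(B)\le\|B\|_F/\sqrt{sm},\qquad G_{\hat x}(e_ie_j^*)\le a/\sqrt{sm}.$$
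These say that $r(\cM)\le(sm)^{-1/2}$ and that the entries of matrices in $\cM$ are at most $a(sm)^{-1/2}$. Lemma~\ref{lem:conc}(b) with $q=2\log^2m$ yields
$$\|G_{\hat x}(A')\|_{L^q}\lesssim\nu+\frac{\log m}m+\frac{a\log^2m}{\sqrt{sm}}\lesssim\nu+\frac1{\sqrt m}+\theta^2.$$
For this $q$ the maximum over $\hat x$ costs only a constant factor. Hence
\begin{equation}\label{eq:second}
\E_{\Psi'}\sup_{x\in T}\E_\Psi\|\Psi x\|_{\Psi'T}\lesssim\nu+\frac{1+\tilde w}{\sqrt m}+\theta^2.
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Insert \eqref{eq:radius}--\eqref{eq:second} into \eqref{eq:chev} with $U=\Psi'T$. Bound each product of two of $\la$, $\theta$, $w/\sqrt m$ by the sum of their squares. Since $w\gtrsim1$, \eqref{eq:dec} gives
$$\cE_\Phi(T)\lesssim\la^2+\nu+\frac{w+\tilde w}{\sqrt m}+\frac{w^2}m+\theta^2+\theta\sqrt{\frac{\log m}s}.$$
The last two terms sum to at most $(a+a^2)(\log m)^6/s\lesssim(h+h^2)(\log m)^6/s+m^{-1/2}$.
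\end{proof}

\subsection{The lower bound}
Theorem~\ref{thm:main}(ii) follows from the next lemma.

\begin{lemma}\label{lem:lower}
If $T\subset S^{n-1}$ and $\Phi$ is a uniform SJLT with $s\gtrsim\log n$, then
\begin{align}
\la^2&\lesssim\E\sup_{x\in T}\big|\|\Phi x\|_2^2-1\big|+\frac{w^2}m+\frac{\log n}s,\label{eq:lowla}\\
\nu&\lesssim\cE_\Phi(T)+\frac w{\sqrt m}+\frac{\log(nm)\sqrt{\log m}}s.\label{eq:lownu}
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde A$ have density $p/2$, let $\tilde\Psi=\tilde A/\sqrt s$, and let $M$ be the off-diagonal part of $\tilde\Psi^*\tilde\Psi$. Let $N(M)$ be either $\sup_{x\in T}|\ip{Mx,x}|$ or $\sup_{x,x'\in T}|\ip{Mx,x'}|$. We first show
\begin{equation}\label{eq:couple}
\E N(M)\le\E N(\Phi^*\Phi-I)+1/s.
\end{equation}
Let $\Omega$ be the event that every column of $\tilde\Psi$ has at most $s$ non-zero entries. Chernoff's bound gives $\bP(\Omega^c)\le ne^{-s/6}$. On $\Omega$, extend the support of each column uniformly at random to size $s$, using fresh signs. Conditionally on $\Omega$ the result is a uniform SJLT, and $\E[\Phi^*\Phi-I\,|\,\tilde\Psi]=M$. So $\E\one_\Omega N(M)\le\E N(\Phi^*\Phi-I)$. Moreover $N(M)\le\|\tilde\Psi\|_F^2$ and $\E\|\tilde\Psi\|_F^4\le n^2$, so $\E\one_{\Omega^c}N(M)\le n^{3/2}e^{-s/12}\le1/s$. This proves \eqref{eq:couple}.

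\smallskip
\emph{Proof of \eqref{eq:lowla}.} Fix $y\in S^{m-1}$ and let $I=\{i:y_i^2>p/\log n\}$, so that $p|I|\le\log n$. Lemma~\ref{lem:flat} gives $\La(P_{I^c}y)\lesssim w/\sqrt m$. Let $M_I$ be the off-diagonal part of $\tilde\Psi^*P_I\tilde\Psi$. By \eqref{eq:thin},
$$\tfrac14\La(P_Iy)^2\le\E\sup_{x\in T}\|P_I\tilde\Psi x\|_2^2\le\E\sup_{x\in T}|\ip{M_Ix,x}|+\E\max_j\|P_I\tilde\Psi e_j\|_2^2.$$
The last term is $O((\log n)/s)$ by Chernoff's bound. The matrix $M_I$ is the conditional expectation of $M$ given the rows in $I$. Jensen's inequality and \eqref{eq:couple} give \eqref{eq:lowla}.

\smallskip
\emph{Proof of \eqref{eq:lownu}.} Fix $x\in T$. By \eqref{eq:thin} it suffices to bound $\E\|\tilde\Psi^*\tilde\Psi'x\|_T$, where $\tilde\Psi'$ is an independent copy. The diagonal entries of $\tilde\Psi^*\tilde\Psi'$ are centered with variance at most $1/m$, so they contribute at most $m^{-1/2}$. The off-diagonal part is $4\E_KP_K\tilde\Psi^*\tilde\Psi'P_{K^c}$. So fix $K\subset[n]$ and put
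$$X=\tilde\Psi P_K,\qquad Y=\tilde\Psi P_{K^c},\qquad y=Yx,\qquad z=Xx.$$
The matrices $X$ and $Y$ are independent, and it suffices to bound $\E\|X^*y\|_T$.

With $D=P_K-P_{K^c}$ we have $X^*Y+Y^*X=\frac12(M-DMD)$, and $DMD$ has the law of $M$. Thus \eqref{eq:couple} gives
\begin{equation}\label{eq:sym}
\E\|X^*y+Y^*z\|_T\le\cE_\Phi(T)+1/s.
\end{equation}
To separate the two summands, we condition on a rounding of $y$. Let $\eta=1/(nm)$. Cover $[-\sqrt n,\sqrt n]$ by $[-\eta,\eta]$ and $O(\log(nm))$ intervals $\pm(2^l\eta,2^{l+1}\eta]$. Let $\mathcal F$ be the $\sigma$-field that records the interval containing each $y_i$. Put $\bar y=\E[y|\mathcal F]$ and $\bar Y=\E[Y|\mathcal F]$. Then $|y_i|\le2|\bar y_i|+\eta$, so by contraction
$$\E\|X^*y\|_T\le2\E\|X^*\bar y\|_T+\eta\sqrt n.$$
The rows of $Y$ are i.i.d. Hence row $i$ of $\bar Y$ is a function of the interval containing $y_i$, and this function does not depend on $i$. So all rows of $\bar Y$ lie in a non-random subspace $V$ of dimension $O(\log(nm))$. Conditioning on $X$ and $\mathcal F$ in \eqref{eq:sym}, and using $\bar Y^*z=\E[P_VY^*z\,|\,X,\mathcal F]$, we get
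$$\E\|X^*\bar y\|_T\le\cE_\Phi(T)+1/s+\E\sup_{u\in\pm P_VT}\ip{Yu,z}.$$
In the Euclidean metric, $\gamma_2(\pm P_VT)\lesssim w$ and $\gamma_1(\pm P_VT)\lesssim\dim V$. Given $z$, \eqref{eq:bern} and (A3) bound the last expectation by a constant times $w\|z\|_2/\sqrt m+\|z\|_\infty\dim V/\sqrt s$. The estimates \eqref{eq:image} hold for $z$, and \eqref{eq:lownu} follows.
\end{proof}

\section{Example applications of main theorem}\label{sec:app}

Throughout this section $T\subset S^{n-1}$ and $0<\eps<1$.

\subsection{The parameter of Bourgain, Dirksen and Nelson}

\begin{corollary}\label{cor:kappa}
For $s\ge3$ we have $\nu\le\la\lesssim\kappa(T)\sqrt{\log m\log s}$. Consequently every SJLT satisfies $\cE_\Phi(T)<\eps$ if \eqref{eq:ms} holds and $\eps\gtrsim\kappa(T)\log m$.
\end{corollary}
\begin{proof}
Let $K=\kappa(T)\sqrt{\log s}$, and let $W(\varrho)=\E\|\sum_j\eta_jg_je_j\|_T$ with $\eta_j$ Bernoulli of mean $\varrho$. As in \eqref{eq:thin}, $W(\varrho)$ is non-decreasing and $W(\varrho)/\varrho$ is non-increasing. So the definition of $\kappa$ gives $W(\varrho)\lesssim K\sqrt{m(\varrho+p)}$ for all $\varrho\le1$.

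Let $|I|=k$ and $d_j=\sum_{i\in I}\delta_{ij}$. Replace the signs by Gaussians and use $\sqrt{d_j}\le\sum_{l=1}^kl^{-1/2}\one_{d_j\ge l}$. This gives
$$\sqrt s\,\La(\one_I)\lesssim\sum_{l=1}^k\frac{W(\bP(d_1\ge l))}{\sqrt l}\lesssim K\sqrt m\sum_{l=1}^k\frac{\sqrt{\bP(d_1\ge l)}+\sqrt p}{\sqrt l}\lesssim K\sqrt{mkp},$$
where the last step uses $\bP(d_1\ge l)\le\min\{1,(kp)^l/l!\}$. Thus $\La(\one_I)\lesssim K\sqrt k$. If $y_1\ge y_2\ge\dots\ge0$, then by Cauchy--Schwarz
$$\La(y)\lesssim K\sum_{2^l\le m}2^{l/2}y_{2^l}\lesssim K\sqrt{\log m}\,\|y\|_2.$$
The second assertion follows from \eqref{eq:upper}.
\end{proof}

\subsection{Linear dependence on the accuracy}

\begin{corollary}\label{cor:scale}
Let $m_0\ge w(T)^2$ and $s_0\gtrsim\log n$. Suppose the uniform SJLT $\Phi_0$ with these parameters satisfies $\E\sup_{x\in T}|\|\Phi_0x\|_2^2-1|\le1$. Then for every integer $K\ge1$, every SJLT with $m=K^2m_0$ and $s=Ks_0$ satisfies
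$$\cE_\Phi(T)\lesssim\frac1K\Big(1+\frac{(\log m)^6\log n}{s_0}\Big).$$
\end{corollary}
\begin{proof}
Let $p_0=s_0/m_0=Kp$. If $A_0$ has density $p_0$ and any number of rows, then
\begin{equation}\label{eq:base}
\E\|A_0^*u\|_T\lesssim\sqrt{s_0}\,\|u\|_2.
\end{equation}
For the $m_0$ largest coordinates of $u$ this is \eqref{eq:lowla} applied to $\Phi_0$. The other coordinates are at most $\|u\|_2/\sqrt{m_0}$, and Lemma~\ref{lem:flat} applies to them. By \eqref{eq:thin} and \eqref{eq:base}, $\la^2\lesssim s_0/s=1/K$.

To bound $\nu$, let $y_1\ge\dots\ge y_m\ge0$ and $k=\lceil\log n\rceil$. Pad $y$ with zeros and cut it into blocks of length $Kk$. Let $c_l$ be the largest entry of block $l$. Then
$$Q:=k\sum_lc_l^2\le k\|y\|_\infty^2+\|y\|_2^2/K.$$
By contraction $\E\|A^*y\|_T\le\E\|\sum_{l,j}c_lZ_{lj}e_j\|_T$, where the $Z_{lj}$ are independent and $Z_{lj}$ is a sum of $N_{lj}\sim\mathrm{Bin}(Kk,p)$ independent signs. As $\E N_{lj}=kp_0\le k$, we have $\E N_{lj}\one_{N_{lj}>6k}\lesssim k2^{-6k}\le k/n$. So the terms with $N_{lj}>6k$ contribute $O(\sqrt Q)$, even in the Euclidean norm.

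When $N_{lj}\le6k$, put the $N_{lj}$ signs on a uniformly random subset of $6k$ positions. A given set of $t$ positions is occupied with probability at most
$$\E\binom{N_{lj}}t\Big/\binom{6k}t\le(kp_0)^t\Big(\frac e{6k}\Big)^t\le p_0^t.$$
By Lemma~\ref{lem:compare} these terms contribute at most $C\E\|A_0^*u\|_T$, where $u$ repeats each $c_l$ exactly $6k$ times. By \eqref{eq:base} this is $O(\sqrt{s_0Q})$. Therefore
$$\La(y)\lesssim\|y\|_2/K+\sqrt{(\log n)/K}\,\|y\|_\infty.$$
By \eqref{eq:image}, $\nu\lesssim1/K+(\log n\log m)/s$. Now apply \eqref{eq:upper}.
\end{proof}

\subsection{Sets of given width}

\begin{corollary}\label{cor:width}
Every SJLT satisfies $\cE_\Phi(T)\lesssim w(T)/\sqrt m+(w(T)^2+\cL)/s$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:flat} and \eqref{eq:image} give $\la\lesssim w/\sqrt s$ and $\nu\lesssim w/\sqrt m+w\sqrt{\log n\log m}/s$. Insert these in \eqref{eq:upper}.
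\end{proof}

\begin{remark}\label{rem:n}
The term $\cL$ cannot be replaced here by a power of $\log m$. We adapt an example from \cite{PV25}. Let $m=s^2$, $n=1+2^s\binom ms$, $\alpha=(\log n)^{-1/2}$ and
$$T=\{(e_1+\alpha e_j)/\sqrt{1+\alpha^2}:2\le j\le n\}.$$
Then $w(T)\lesssim1$. With probability at least $1-1/e$, another column of the uniform SJLT equals the first. The distortion is then at least $\alpha\gtrsim(s\log s)^{-1/2}$, whereas the modified bound would be $(\log s)^{O(1)}/s$.
\end{remark}

\subsection{Collections of subspaces and sparse vectors}
Suppose that $w^2\lesssim D$ and
\begin{equation}\label{eq:DQ}
\La(y)\lesssim\sqrt{D/m}\,\|y\|_2+\sqrt{Q/s}\,\|y\|_\infty.
\end{equation}
By \eqref{eq:image}, $\chi(T)\lesssim\sqrt{D/m}+D/m+(Q+\log m)/s$. So $\cE_\Phi(T)<\eps$ whenever
$$m\gtrsim D/\eps^2,\qquad s\gtrsim(Q+\cL)/\eps.$$

Let $T$ be the set of unit vectors in a union of $N$ subspaces $V$ of dimension at most $d$, with $\|P_Ve_j\|_2\le\alpha$ for all $V$ and $j$. Put $q=2+\log N$. We have $\E\|P_V\Psi^*y\|_2\le\sqrt{d/m}\,\|y\|_2$. Apply Lemma~\ref{lem:conc}(b) with $\cM=\{yx^*:x\in V\cap S^{n-1}\}$ and take the maximum over $V$. This gives \eqref{eq:DQ} with $D=d+q$ and $Q=\alpha^2q^2$. Gaussian concentration gives $w^2\lesssim D$.

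Next let $T$ be the image of the $k$-sparse unit vectors under an orthogonal matrix $H$ with entries of modulus at most $\alpha$. Put $q=2\log(en/k)$. For any random vector $z$, H\"older's inequality gives
$$\E\|z\|_T\le k^{1/2-1/q}\,\E\|H^*z\|_q\lesssim\sqrt k\max_l\|\ip{z,He_l}\|_{L^q}.$$
With $z=g$ this shows $w^2\lesssim kq$. With $z=\Psi^*y$ and \eqref{eq:bern}, it gives \eqref{eq:DQ} with $D=kq$ and $Q=k\alpha^2q^2$. For a Hadamard matrix $Q\lesssim1$.

\subsection{A fast transform at the Gaussian dimension}
Let $n$ be a power of two, which can be arranged by padding with zeros. Let $H$ be the orthogonal Walsh--Hadamard matrix and let $R$ be a uniformly random signed permutation matrix.

\begin{theorem}\label{thm:fast}
Let $m\le n$, and let $\Phi$ be an SJLT, independent of $R$, with sparsity $s=\min\{m,\lceil m(\log n)^{15}/n\rceil\}$. The map $\Phi HR$ can be applied in time $O(n\log n+m\log^{15}n)$, and for every $T\subset S^{n-1}$,
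$$\E\sup_{x,x'\in T}|\ip{\Phi HRx,\Phi HRx'}-\ip{x,x'}|\lesssim\frac{w(T)}{\sqrt m}+\frac{w(T)^2}m.$$
\end{theorem}

\begin{proof}
The running time is $O(n\log n+sn)$. In either case of the minimum,
\begin{equation}\label{eq:sn}
sn\ge c\,m(\log n)^{15}.
\end{equation}
We apply Theorem~\ref{thm:general} to $HRT$, conditionally on $R$. This set has width $w=w(T)$. Below, $h,\La,\la,\nu,\tilde w$ refer to $HRT$ and are functions of $R$.

\smallskip
\emph{Step 1: the entropy term.} Let $T_1=T$, and let $T_k=(T-T)\cap(Cw/\sqrt k)B_2^n$ for $2\le k\le n$. By Sudakov's inequality, $e^k$ translates of $T_k$ cover $T$. Also $w(T_k)\le2w$ and $r(T_k)\lesssim w/\sqrt k$.

Write $R=\Pi D$, with $D$ a diagonal matrix of signs, and condition on the permutation $\Pi$. For $I\subset[n]$ of size $k$ put $F_I(D)=\E_\zeta\|D\Pi^*H^*\zeta_I\|_{T_k}$. Each coordinate of $H^*\zeta_I$ is a Rademacher sum of variance $k/n$. By contraction,
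$$\E F_I\lesssim w\,\E\|H^*\zeta_I\|_\infty\lesssim w\sqrt{k(\log n)/n}.$$
As a function of the diagonal of $D$, $F_I$ is convex with Lipschitz constant at most $r(T_k)\sqrt{k/n}\lesssim w/\sqrt n$. Apply Lemma~\ref{lem:conc}(a) with $q\simeq k\log n$, and then Lemma~\ref{lem:union}. It follows that $\max_k\Gamma_k(HRT_k)$ has $L^2$ norm $O(w\sqrt{(\log n)/n})$. By Lemma~\ref{lem:entropy} in $\R^n$,
\begin{equation}\label{eq:hfast}
\|h\|_{L^2}\lesssim w(\log n)^{3/2}/\sqrt n.
\end{equation}
Together with \eqref{eq:sn} and $s\ge\sqrt s$, this gives $\E(h+h^2)(\log m)^6/s\lesssim w/\sqrt m+w^2/m$.

\smallskip
\emph{Step 2: the seminorm $\La$.} For $\xi\in\R^n$ let $[\xi]=\sup_{q\ge2}q^{-1/2}n^{-1/q}\|\xi\|_q$. For fixed $\xi$, average over the signs of $R$, use (A7), and expand $\cosh$ in its power series. This gives
$$\E_Re^{\ip{R^*\xi,x}}\le\prod_j\Big(\frac1n\sum_l\cosh(x_j\xi_l)\Big)\le e^{2[\xi]^2\|x\|_2^2}.$$
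By (A3), the $L^q$ norm of $\|R^*\xi\|_T$ is at most $C[\xi](w+\sqrt q)$.

Now let $\xi=H^*\Psi^*y$ with $\|y\|_2=1$. By \eqref{eq:bern} and \eqref{eq:sn}, for $2\le q\le8\log n$,
$$\|\xi_l\|_{L^q}\lesssim\sqrt{q/m}+q/\sqrt{sn}\lesssim\sqrt{q/m}.$$
The same bound then holds for the $L^q$ norm of $n^{-1/q}\|\xi\|_q$. Up to a constant, the supremum defining $[\xi]$ can be restricted to $q=2^{t+2}\le8\log n$. So Lemma~\ref{lem:union} gives $\E[\xi]\lesssim m^{-1/2}$. Since $\La(y)=\E_\Psi\|R^*\xi\|_T$, Minkowski's inequality yields
\begin{equation}\label{eq:Lfast}
\|\La(y)\|_{L^q}\lesssim(w+\sqrt q)\|y\|_2/\sqrt m\qquad(q\ge2,\ y\in\R^m).
\end{equation}
In particular $\|\tilde w\|_{L^2}\lesssim w$.

\smallskip
\emph{Step 3: the parameters $\la$ and $\nu$.} A non-negative, non-increasing unit vector is bounded coordinatewise by a vector of norm at most $2$ that is constant on the blocks $[2^l,2^{l+1})$. Such block vectors form a space of dimension $O(\log m)$, whose unit ball has a $\frac12$-net of size $m^{O(1)}$. So \eqref{eq:Lfast} with $q=2\log m$ gives $\|\la\|_{L^2}\lesssim(w+\sqrt{\log m})/\sqrt m$. Thus $\E\la^2\lesssim w^2/m+w/\sqrt m$.

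If $w^2\ge\log m$, then $\E\nu\le\E\la\lesssim w/\sqrt m$. If $w^2<\log m$, apply Lemma~\ref{lem:flat}, transposed, to the set $U_\La$. It gives
$$\nu\lesssim\tilde w\big(m^{-1/2}+h\sqrt{(\log m)/s}\big).$$
By Cauchy--Schwarz, \eqref{eq:hfast} and \eqref{eq:sn}, $\E\nu\lesssim w/\sqrt m+w(\log n)^{5/2}/\sqrt{sn}\lesssim w/\sqrt m$. Every term of Theorem~\ref{thm:general} is now bounded as required.
\end{proof}

In particular, this running time is achieved with $m=O(\eps^{-2}\log|T|)$ for finite sets, and with $m=O(\eps^{-2}k\log(en/k))$ for restricted isometries of order $k$, whenever $m\le n$.

\section{Discussion}\label{sec:disc}

The remaining loss in Theorem~\ref{thm:main} is the threshold $s\gtrsim\cL/\eps$. Because of it, the results of \cite{KN14} for small finite sets and of \cite{CDD25,Hei26} for a single subspace allow a smaller sparsity than ours. We do not know whether $\cL$ can be replaced by $\log n$. The exponent $15$ in Theorem~\ref{thm:fast} has not been optimized. For $m>n/\log^{14}n$ our running time is nearly linear but exceeds $n\log n$.

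The converse is proved only for the uniform SJLT, and it takes Gordon's condition as a hypothesis. The necessity of a small $\la$ holds already for norms, by \eqref{eq:lowla}, while the proof for $\nu$ uses inner products. Finally, our bounds are in expectation. We have not determined the best dependence on a failure probability.

\appendix
\section{Tools from probability theory}\label{sec:tools}

Besides symmetrization, the Ledoux--Talagrand contraction inequality and the two Sudakov inequalities \cite{LT91}, we use the following results.

\begin{enumerate}
\item[(A1)] \emph{Contraction} \cite{LT91}. If the $Z_i$ are independent symmetric random vectors and $f$ is convex, then $\E f(\sum_ic_iZ_i)$ is non-decreasing in each $|c_i|$. The expected seminorm of a Rademacher sum is at most $\sqrt{\pi/2}$ times that of the corresponding Gaussian sum.

\item[(A2)] \emph{Majorizing measures} \cite{Tal21}. Let $\gamma_\alpha(T,d)=\inf\sup_x\sum_t2^{t/\alpha}\mathrm{diam}_d(\cA_t(x))$. The infimum is over increasing partitions with $\cA_0=\{T\}$ and $|\cA_t|\le2^{2^t}$, and $\cA_t(x)$ is the cell of $x$. Then $\gamma_2(T,\ell_2)\lesssim w(T)$.

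\item[(A3)] \emph{Chaining} \cite{Tal21}. If a centered process satisfies $\|Z_x-Z_y\|_{L^q}\le\sqrt q\,d_2(x,y)+q\,d_1(x,y)$ for all $q\ge2$, then $\E\sup_xZ_x\lesssim\gamma_2(T,d_2)+\gamma_1(T,d_1)$. If a random vector satisfies $\E e^{\ip{Z,x}}\le e^{K^2\|x\|_2^2}$ for all $x$, then the $L^q$ norm of $\|Z\|_T$ is at most $CK(w(T)+\sqrt q\,r(T))$.

\item[(A4)] \emph{Moment inequality} \cite[Theorem 2]{BBLM05}. Let $F$ be a function of independent variables $\xi=(\xi_e)$, and let $F^e$ be its value after resampling $\xi_e$. Put $V=\sum_e\E[(F-F^e)_+^2\,|\,\xi]$. Then $\|(F-\E F)_+\|_{L^q}\lesssim\sqrt q\,\|\sqrt V\|_{L^q}$ for $q\ge2$.

\item[(A5)] \emph{Shattering} \cite{ABCH97}. A set $U\subset\R^m$ \emph{$\gamma$-shatters} $I\subset[m]$ if there is $z\in\R^I$ such that, for every $\zeta\in\{\pm1\}^I$, some $y\in U$ has $\zeta_i(y_i-z_i)\ge\gamma$ on $I$. If $U\subset[-B,B]^m$, $0<\gamma\le B$, and $U$ $\gamma$-shatters no set of size $k$, then $\log\cN(U,C\gamma)\lesssim k\log^2(mB/\gamma)$.

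\item[(A6)] \emph{Selector processes.} Let $X$ be finite, let $(\delta_e)_{e\in X}$ be independent Bernoulli variables of mean $p\le1/2$, and let $\cM\subset\R^X$ be bounded. Put $\pi(\cM)=\E\sup_{M\in\cM}\sum_e\delta_e|M_e|$. By \cite[Theorem 11.12.1]{Tal21}, which builds on \cite{BM22}, we can write $\cM\subset\cM_1+\cM_2$ with
$$\sqrt p\,\gamma_2(\cM_1,\ell_2)+\gamma_1(\cM_1,\ell_\infty)+\pi(\cM_2)\lesssim\E\sup_{M\in\cM}\Big|\sum_e(\delta_e-p)M_e\Big|.$$
By \cite[Theorem 1.2]{PP24}, if $\pi(\cM)>0$ there is a family $\mathcal G$ of subsets of $X$ with $\sum_{I\in\mathcal G}p^{|I|}\le1/2$, such that every $S$ with $\sup_{M\in\cM}\sum_{e\in S}|M_e|\ge C_1\pi(\cM)$ contains a member of $\mathcal G$. Here $C_1$ is universal.

\item[(A7)] \emph{Negative association} \cite{JP83}. If $(Z_j)$ is a uniformly random rearrangement of fixed real numbers, and the functions $f_j\ge0$ are non-decreasing, then $\E\prod_jf_j(Z_j)\le\prod_j\E f_j(Z_j)$.
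\end{enumerate}

The first two lemmas are standard. One is the union bound used in chaining, and the other is a form of Talagrand's concentration inequality.

\begin{lemma}\label{lem:union}
For each $t\ge0$ let $\mathcal Z_t$ be a family of at most $\exp(C2^t)$ random variables. Suppose $\|Z_+\|_{L^q}\le d_t(Z)$ for $Z\in\mathcal Z_t$ and $q=2^{t+2}$. Then there is a random variable $\Xi\ge0$ with $\E\,\Xi^2\lesssim1$ such that $Z\le\Xi\,d_t(Z)$ for all $t$ and all $Z\in\mathcal Z_t$.
\end{lemma}
\begin{proof}
Let $\Xi=\sup_{t,Z}Z_+/d_t(Z)$. For $u\ge2e^C$, Markov's inequality gives $\bP(\Xi>u)\le\sum_te^{C2^t}u^{-2^{t+2}}\lesssim u^{-4}$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\xi=(\delta_e\sigma_e)_{e\in X}$ have density $p\in(0,1]$, and let $\cM\subset[-\beta,\beta]^X$. Let $F:\R^X\to\R$ be convex with $|F(B)-F(B')|\le\|B-B'\|_\cM$. For $q\ge2$, the norm $\|(F(\xi)-\E F(\xi))_+\|_{L^q}$ is at most a constant times each of
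$$\textup{(a)}\ \ \sqrt q\,r(\cM),\qquad\qquad\textup{(b)}\ \ \sqrt{qp}\,r(\cM)+\sqrt{q\beta\,\E\|\xi\|_\cM}+q\beta.$$
\end{lemma}
\begin{proof}
A subgradient $M$ of $F$ at $\xi$ lies in the closed convex hull of $\pm\cM$. Changing $\xi_e$ to $\xi_e'$ lowers $F$ by at most $|M_e||\xi_e-\xi'_e|$. So in (A4) we have $V\le Q^2+p\,r(\cM)^2$, where
$$Q=\sup_{M\in\cM}\Big(\sum_e\xi_e^2M_e^2\Big)^{1/2}.$$
As $Q\le r(\cM)$, (a) follows. The function $Q$ is convex and $\beta$-Lipschitz in $\xi$, so (a) gives $\|Q\|_{L^q}\le\E Q+C\beta\sqrt q$. By symmetrization and the Ledoux--Talagrand inequality, $\E Q^2\le p\,r(\cM)^2+C\beta\,\E\|\xi\|_\cM$. Inserting these bounds in (A4) gives (b).
\end{proof}

The next lemma localizes an argument of Srebro, Sridharan and Tewari \cite{SST10}. Let $\zeta_I$ be a vector of independent signs supported on $I$. For $U\subset\R^m$ put
$$\Gamma_k(U)=\max_{|I|=k}k^{-1/2}\,\E\|\zeta_I\|_U.$$

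\begin{lemma}\label{lem:entropy}
Suppose that for each $k\le m$ the set $U\subset\R^m$ is covered by at most $e^k$ translates of a set $U_k$ with $\Gamma_k(U_k)\le\Gamma$, and that $U_1=U$. Then $h(U)\lesssim\Gamma\log m$.
\end{lemma}
\begin{proof}
We have $\E\|\zeta_I\|_{U_k}\ge\|e_i\|_{U_k}$ for $i\in I$. So the coordinates of points of $U_k$ are at most $\Gamma\sqrt k$ in modulus. In particular $U\subset[-\Gamma,\Gamma]^m$.

If $U_k$ $\gamma$-shatters a set $I$ of size $k$, then $\E\|\zeta_I\|_{U_k}\ge\gamma k$. This is impossible for $\gamma=2\Gamma/\sqrt k$. By (A5), $\log\cN(U,C\Gamma/\sqrt k)\lesssim k\log^2m$ for every $k\le m$. This handles all scales $\tau\ge C\Gamma/\sqrt m$. For smaller $\tau$, covering the cube gives $\log\cN(U,\tau)\le m\log(1+\Gamma/\tau)\lesssim(\Gamma/\tau)^2\log m$.
\end{proof}

Finally we compare an SJLT with a matrix of independent entries. The support of an SJLT satisfies the hypothesis below with $X=[m]\times[n]$.

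\begin{lemma}\label{lem:compare}
Let $S$ be a random subset of a finite set $X$ with $\bP(I\subset S)\le p^{|I|}$ for all $I$. Let the $\sigma_e$ be independent signs, independent of $S$, and let $\xi\in\R^X$ have density $p$. For every seminorm $N$ on $\R^X$,
$$\E N\big((\sigma_e\one_{e\in S})_e\big)\lesssim\E N(\xi).$$
\end{lemma}
\begin{proof}
If $p>1/2$, compare both sides with $\E N(\sigma)$, using (A1) and \eqref{eq:thin}. Let $p\le1/2$. Write $N(B)=\sup_{M\in\cM}\ip{B,M}$ with $\cM$ symmetric, and decompose $\cM$ by (A6). By symmetrization the right side in (A6) is at most $2\E N(\xi)$.

The even moments of $\sum_{e\in S}\sigma_eM_e$ are at most those of $\ip{\xi,M}$, as one sees by expanding the power. So this process satisfies Bernstein's moment bound, and by (A3) the set $\cM_1$ contributes $O(\E N(\xi))$.

It remains to show that $\E\sup_{M\in\cM_2}\sum_{e\in S}|M_e|\lesssim\pi$, where $\pi=\pi(\cM_2)$. We may assume $\pi>0$. Let $a_e=\sup_{M\in\cM_2}|M_e|$ and $X_0=\{e:a_e>2\pi\}$. By Markov's inequality, with probability at least $1/2$ we have $\delta_e=0$ for all $e\in X_0$. Hence a given element of $X_0$ is the only selected one in $X_0$ with probability at least $p/2$. It follows that $\sum_{e\in X_0}pa_e\le2\pi$, so $S\cap X_0$ contributes at most $2\pi$.

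Suppose next that $\sum_{e\in S\setminus X_0}|M_e|\ge k(C_1+2)\pi$ for some $M\in\cM_2$ and some integer $k$. Each term is at most $2\pi$. So we can choose greedily $k$ disjoint subsets of $S$, each of weight at least $C_1\pi$. Then $S$ contains $k$ disjoint members of the family $\mathcal G$ associated with $\cM_2$. This has probability at most $(\sum_{I\in\mathcal G}p^{|I|})^k\le2^{-k}$. Summing over $k$ completes the proof.
\end{proof}

\begin{remark}
For the uniform SJLT this comparison is elementary. Order each column at random. Using the same signs, let $\Phi$ occupy the first $s$ positions and $\Psi$ the first $Z\sim\mathrm{Bin}(m,p)$. Then $\E[\Psi|\Phi]=\varrho\,\Phi$ with $\varrho=\E\min\{Z,s\}/s\ge1/2$. For the block construction of \cite{KN14}, the same argument applies within each block.
\end{remark}

\end{document}
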